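\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{A Short Proof of the R\'enyi Common Information Formula for Doubly Symmetric Binary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu determined the R\'enyi common information of the doubly symmetric binary source for all nonnegative orders, and for all negative orders under an explicit condition on the crossover probability. We give a short proof of this theorem that starts from the definitions. For orders above one, the converse comes from a quadratic identity satisfied by the optimal coupling of two bits. This identity replaces both the entropy-splitting lemma and the convexity lemma of the original proof. The upper bounds come from one type of code, in which each terminal adds its own noise to a common codeword. No earlier coding theorem is invoked, and relaxed Wyner's common information is not needed.
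\end{abstract}

\section{Introduction}

Two terminals that cannot communicate wish to output correlated strings with a prescribed joint law. Wyner \cite{Wyner} found the least rate of shared randomness they need when the error is measured by relative entropy. Yu and Tan \cite{YT18,YT20c} measured the error by a R\'enyi divergence and called the resulting rate the R\'enyi common information. They showed that it equals Wyner's rate for orders in $(0,1]$, and gave single-letter bounds above order one. In \cite{YT20e} they identified order $\infty$ with the exact common information of Kumar, Li, and El Gamal \cite{KLE}, and computed it for the doubly symmetric binary source (DSBS). A single-letter formula at order $\infty$ is now known for every finite source \cite{Yu26}.

The orders in $(1,\infty)$ were settled for the DSBS by Yu \cite{Yu24}, who thereby proved a conjecture from \cite{YT20c}. The same theorem shows that, under a condition on the crossover probability, every negative order gives Wyner's rate. To our knowledge, the proof in \cite{Yu24} is the only one available.

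For orders above one, that proof evaluates the bounds of \cite{YT20c} with two lemmas. The first, on splitting of the entropy, is proved by finding all stationary points of a function of two variables and then examining the boundary. The second, on convexity, is proved through a mixed third derivative. For negative orders, the proof establishes a general coding theorem from the strong packing-covering lemma of \cite{YuRes}, and reduces the resulting sup-inf problem to symmetric distributions. It then applies a formula for relaxed Wyner's common information, which rests on the mutual information region found in \cite{YuGW}.

\subsection{Our Contributions}

We prove the whole of \cite[Theorem 2]{Yu24} using only standard facts about entropy, types, and R\'enyi divergences. There are two simplifications.

First, we compare the correlations of optimal couplings, rather than their entropies. The optimal coupling of two bits has a prescribed odds ratio, so its correlation solves a quadratic equation. Dropping one square from that equation bounds the correlation by a concave function of a single variable. Integrating this bound gives the splitting and the convexity together (Lemma~\ref{lem:two}).

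Second, we use additive noise and compare the output law with the target point by point. One Chernoff bound then serves for both positive and negative orders. For negative orders, the coding theorem, the sup-inf problem, and relaxed common information all drop out. What remains is the one-variable calculation from which the condition in \cite{Yu24} arose (Lemma~\ref{lem:cond}). Section~\ref{sec:disc} lists the ideas taken from earlier work.

\subsection{Notations}

Logarithms are natural, $0\log0=0$, and $\bar a=1-a$. Bits take values in $\{\pm1\}$. Bold letters are strings of length $n$, and $\bx\bw$ is the coordinatewise product. We write $H(\cdot)$ for entropy, $H(a)$ for the binary entropy, and $D$ for relative entropy. If $Q$ is the law of a pair, $I(Q)$ is its mutual information. A bit with mean $u$ has entropy
\begin{equation}
h(u):=H\Big(\frac{1-u}{2}\Big)=\log2-\phi(u),\qquad \phi(u):=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}.\label{eq:phi}
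\end{equation}
Thus $\phi'=\artanh$, and $\sigma\mapsto h(\sqrt\sigma)$ is concave and decreasing. Let $\cT(u)$ be the set of strings whose coordinate average is within $n^{-1/3}$ of $u$. All $o(\cdot)$ terms are uniform in the strings involved.

The R\'enyi divergence is $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum P^\alpha Q^{1-\alpha}$, extended by continuity to $\alpha\in\{0,1,\pm\infty\}$. We use the following facts \cite{vEH}. It is nondecreasing in $\alpha$, nonnegative for $\alpha\ge0$, and nonpositive for $\alpha<0$. For $\alpha\ne0,1$, it satisfies $D_\alpha(P\|Q)=\frac{\alpha}{1-\alpha}D_{1-\alpha}(Q\|P)$, where the factor is $-1$ at $\alpha=\pm\infty$. Consequently,
\begin{equation}
|D_\alpha(P\|Q)|\ge c_\alpha D_{1/2}(P\|Q)\quad\text{for }\alpha\ne0,\label{eq:half}
\end{equation}
with $c_\alpha=1$ for $\alpha\ge1/2$ and $c_\alpha=|\alpha/(1-\alpha)|$ otherwise.

\subsection{Problem Formulation}

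The DSBS with crossover probability $\epsilon\in[0,1/2]$ is
\[
\pi(x,y)=\frac{1+\rho xy}{4},\qquad \rho:=1-2\epsilon .
\]
Its $n$-fold product is denoted by $\pi^n$. A code of rate $R\ge0$ consists of a message $M$, uniform on $N=\lfloor e^{nR}\rfloor$ values, and two channels $P_{\bX|M}$ and $P_{\bY|M}$. The outputs are conditionally independent given $M$, so their law is
\[
P(\bx,\by)=\frac1N\sum_{j=1}^N P_{\bX|M}(\bx|j)P_{\bY|M}(\by|j).
\]
For $\alpha\in[-\infty,\infty]$, the R\'enyi common information $T_\alpha$ is the infimum of the rates at which some sequence of codes has $D_\alpha(P\|\pi^n)\to0$. The normalized version $\widetilde T_\alpha$ requires only $D_\alpha(P\|\pi^n)=o(n)$. Hence $\widetilde T_\alpha\le T_\alpha$.

\section{Main Results}

Put
\[
m:=\sqrt\rho,\qquad a:=\frac{1-m}{2},\qquad b:=\frac{a^2}{a^2+\bar a^2},\qquad C:=\log2+H(\epsilon)-2H(a).
\]
The hypothesis for negative orders is expressed through
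\[
\omega(\epsilon,\sigma):=\log^3(1-\sigma)+\frac{d\sigma^2}{1-\sigma}\Big(\frac{\bar\epsilon^2\sigma}{\rho^2}-1\Big),\qquad
d:=4\big(\log2-H(b)\big)^2\,\frac{\bar\epsilon^3}{\rho}\log\frac{\bar\epsilon}{\epsilon}.
\]

\textbf{Condition 1:} $\omega(\epsilon,\sigma)\le0$ whenever $0\le\sigma\le\rho/\bar\epsilon^2$.

This is the condition of \cite{Yu24}. It does not depend on the base of the logarithm, since both terms of $\omega$ are cubic in logarithms.

\begin{thm}[{Yu \cite[Theorem 2]{Yu24}}]\label{thm:main}
Let $\epsilon\in[0,1/2]$.
\begin{enumerate}
\item For $\alpha\in[0,\infty]$, we have $\widetilde T_\alpha=T_\alpha=\Gamma_\alpha$. Here $\Gamma_0=0$, $\Gamma_\alpha=C$ for $\alpha\in(0,1]$, and
\begin{align*}
\Gamma_{1+s}&=\log2-(1+2p^*-2a)\log\bar\epsilon-(2a-2p^*)\log\epsilon\\
&\qquad-\frac{1+s}{s}\,2H(a)+\frac1sH(p^*,a-p^*,a-p^*,1+p^*-2a),\qquad 0<s<\infty,\\
\Gamma_\infty&=\log2-(1-2a)\log\bar\epsilon-2a\log\epsilon-2H(a),
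\end{align*}
where
\[
\kappa=\Big(\frac{\bar\epsilon}{\epsilon}\Big)^{2s},\qquad
p^*=\frac{\sqrt{\kappa^2(1-2a)^2+4\kappa a\bar a}-1}{2(\kappa-1)}-\Big(\frac12-a\Big).
\]
For $\epsilon\in\{0,1/2\}$, $p^*$ is read as its limit $a^2$.
\item If Condition 1 holds, then $\widetilde T_\alpha=T_\alpha=C$ for all $\alpha\in[-\infty,0)$.
\end{enumerate}
\end{thm}

\section{Discussion}\label{sec:disc}

Several steps below adapt known ideas, although each is proved in full. The one-shot converse, the sequential coupling, and the truncated noise are due to Yu and Tan \cite{YT18,YT20c,YT20e}. The concavity of $h(\sqrt\sigma)$ was used by Wyner \cite{Wyner}. Section~\ref{sec:lowC} is a change-of-measure converse in the style of \cite{TW}, and Lemma~\ref{lem:sample} is the usual argument for soft covering with high probability \cite{Cuff}. Protecting atypical pairs by a small mixture over all types comes from \cite{YuRes,Yu24}. The density $L_t$ below is the test channel used for relaxed common information in \cite{SG,Yu24}. The two differentiations in Appendix~\ref{app:cond} are those of \cite{Yu24}, in different variables.

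One point in \cite{Yu24} needs a repair. Lemma~2 there states that a rescaled version of the function $\chi$ in \eqref{eq:chi} is convex and nondecreasing. It is convex, but $\chi'(0)=1-(\sqrt\kappa-1)/(2s)$, which is negative for large $s$. The theorem is unaffected, because only convexity and $\chi'(\rho)\ge0$ are needed. Appendix~\ref{app:two} proves these two facts.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

Independent uniform outputs have $D_0(P\|\pi^n)=0$, so $T_0=0$. They also settle $\epsilon=1/2$, where all the claimed values are $0$. If $\epsilon=0$, the claimed values for $\alpha\ne0$ are $\log2$. For $R>\log 2$, divide the messages as evenly as possible among the $2^n$ strings, and let both terminals output the selected string. Then $P=(1+o(1))\pi^n$. The matching lower bound is proved in Section~\ref{sec:lowC}, which allows $\epsilon=0$. Elsewhere we assume $0<\epsilon<1/2$ and put
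\[
J:=\artanh\rho=\frac12\log\frac{\bar\epsilon}{\epsilon},\qquad\text{so that}\qquad \pi(x,y)=\frac{e^{Jxy}}{4\cosh J}.
\]

For $s\in(0,\infty)$ and $u,v\in[-1,1]$, define
\begin{equation}
F_s(u,v):=\max_Q\Big\{\E_Q\log\frac1\pi-\frac1sI(Q)\Big\}-h(u)-h(v),\label{eq:F}
\end{equation}
where $Q$ ranges over the laws of two bits with means $u$ and $v$. For $u=v=m$, such a law has the form $(p,a-p,a-p,1+p-2a)$ with $0\le p\le a$. The objective is concave in $p$, and is stationary when $(a-p)^2=\kappa p(1+p-2a)$. The positive root is $p^*$. Hence
\begin{equation}
\Gamma_{1+s}=F_s(m,m),\qquad \lim_{s\downarrow0}\Gamma_{1+s}=C,\qquad\lim_{s\to\infty}\Gamma_{1+s}=\Gamma_\infty.\label{eq:lim}
\end{equation}
For the first limit, the maximizer tends to the product law, under which $\E XY=m^2=\rho$ and so $\E\log(1/\pi)=\log2+H(\epsilon)$. For the second, $I(Q)/s$ vanishes uniformly, and the remaining term is largest at $p=0$.

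Finally, let $Q$ be any law of $(\bX,\bY)$, and let $r$ be the expected fraction of coordinates in which $\bX$ and $\bY$ differ. Then
\[
D(Q\|\pi^n)=nD(r\|\epsilon)+\big[n\log2+nH(r)-H(Q)\big],
\]
where $D(r\|\epsilon)$ is the binary relative entropy. The bracket is nonnegative. Thus $D(Q\|\pi^n)=o(n)$ forces $r\to\epsilon$, and
\begin{equation}
\sum_i\E_QX_iY_i=n\rho+o(n),\qquad H(Q)=n\log2+nH(\epsilon)+o(n).\label{eq:near}
\end{equation}

\subsection{Lower Bound for $\alpha\in(1,\infty]$}

The key step is the following inequality, proved in Appendix~\ref{app:two}.

\begin{lem}[Two-Bit Inequality]\label{lem:two}
For each $s\in(0,\infty)$ there is $\lambda\ge0$ such that
\[
F_s(u,v)\ge F_s(m,m)+\lambda\Big(\frac{u^2+v^2}{2}-\rho\Big)\qquad\text{for all }u,v\in[-1,1].
\]
\end{lem}

Fix a code, and set $u_i=\E_P[X_i|M,X^{i-1}]$ and $v_i=\E_P[Y_i|M,Y^{i-1}]$. Define a second law $Q$ of $(M,\bX,\bY)$ as follows. Draw $M$ uniformly. Then, for $i=1,\dots,n$, draw $(X_i,Y_i)$ from the maximizer in $F_s(u_i,v_i)$. The laws of $(M,\bX)$ and of $(M,\bY)$ are the same under $Q$ as under $P$. Therefore $D(Q_{M\bX\bY}\|P_{M\bX\bY})=I_Q(\bX;\bY|M)$.

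We now use $NP(\bx,\by)\ge P(\bx,\by|j)$, the Gibbs inequality $\log\E_Pe^f\ge\E_Qf-D(Q\|P)$, and the chain rule, in this order:
\begin{align*}
\log N+D_{1+s}(P\|\pi^n)&\ge\frac1s\log\E_P\Big(\frac{P(\bX,\bY|M)}{\pi^n(\bX,\bY)}\Big)^s\\
&\ge\E_Q\log\frac1{\pi^n}-H(\bX|M)-H(\bY|M)-\frac1sI_Q(\bX;\bY|M)\\
&=\sum_i\E_QF_s(u_i,v_i).
\end{align*}
The expectations of $u_i^2$ and of $v_i^2$ are the same under $Q$ as under $P$, and conditional independence gives
\[
\E_P\frac{u_i^2+v_i^2}{2}\ge\E_Pu_iv_i=\E_PX_iY_i .
\]
So Lemma~\ref{lem:two} yields
\[
\log N+D_{1+s}(P\|\pi^n)\ge n\Gamma_{1+s}+\lambda\sum_i(\E_PX_iY_i-\rho).
\]
If $D_{1+s}(P\|\pi^n)=o(n)$, then $D(P\|\pi^n)=o(n)$, and the last sum is $o(n)$ by \eqref{eq:near}. Hence $\widetilde T_{1+s}\ge\Gamma_{1+s}$. Monotonicity in the order and \eqref{eq:lim} give $\widetilde T_\infty\ge\Gamma_\infty$.

\subsection{Lower Bound for $\alpha\in[-\infty,0)\cup(0,1]$}\label{sec:lowC}

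We show that $\widetilde T_\alpha\ge C$ for every $\alpha\ne0$. By \eqref{eq:half}, we may assume $D_{1/2}(P\|\pi^n)=o(n)$. The law $Q$ proportional to $\sqrt{P\pi^n}$ satisfies
\[
D(Q\|P)+D(Q\|\pi^n)=D_{1/2}(P\|\pi^n)=o(n).
\]
In particular, \eqref{eq:near} applies to $Q$. Adjoin $M$ by setting $Q_{M|\bX\bY}=P_{M|\bX\bY}$, which leaves $D(Q\|P)$ unchanged.

Let $Q_i$ be the law of $(X_i,Y_i)$ given $(M,X^{i-1},Y^{i-1})$ under $Q$. Denote the means of $X_i$, $Y_i$, and $X_iY_i$ under $Q_i$ by $u_i$, $v_i$, and $c_i$. The corresponding conditional law under $P$ is a product. So the chain rule and Pinsker's inequality give
\[
o(n)=D(Q\|P)\ge\sum_i\E_QI(Q_i)\ge\frac12\sum_i\E_Q(c_i-u_iv_i)^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:near},
\[
\sigma:=\frac1n\sum_i\E_Q\frac{u_i^2+v_i^2}{2}\ge\frac1n\sum_i\E_Qu_iv_i=\rho+o(1).
\]
Since $h(\sqrt{\cdot})$ is concave and decreasing,
\[
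H_Q(\bX\bY|M)\le\sum_i\E_Q[h(u_i)+h(v_i)]\le2nh(\sqrt\sigma)\le2nh(m)+o(n).
\]
Using \eqref{eq:near} again, we get $\log N\ge H_Q(\bX\bY)-H_Q(\bX\bY|M)\ge nC-o(n)$.

\subsection{Upper Bound for $\alpha\in(0,\infty]$}

Our codes are specified by codewords $\bw_1,\dots,\bw_N$ and a noise law $\mu$. The outputs are $\bX=\bw_M\bU$ and $\bY=\bw_M\bV$, where $\bU,\bV\sim\mu$ are independent of each other and of $M$. Thus
\begin{equation}
P(\bx,\by)=\frac1N\sum_j\mu(\bx\bw_j)\mu(\by\bw_j).\label{eq:code}
\end{equation}
The codewords come from the next lemma, proved in Appendix~\ref{app:sample}.

\begin{lem}[Sampling]\label{lem:sample}
Let $n\ge2$ and $N\ge1$, and let $\bW$ be a uniform string. Given $4^n$ nonnegative functions on $\{\pm1\}^n$, there are $\bw_1,\dots,\bw_N$ such that each of these functions $f$ satisfies
\[
\Big|\frac1N\sum_jf(\bw_j)-\E f(\bW)\Big|\le\frac1n\E f(\bW)+\frac{n^3}{N}\max f .
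\]
\end{lem}

Let $\beta$ be the law of $n$ independent bits with mean $m$, and put
\[
L_t(\bw|\bx,\by):=\prod_{i:\,x_i=y_i}(1+tx_iw_i),\qquad t_0:=\frac{2m}{1+m^2}=\frac m{\bar\epsilon}=1-2b .
\]
For $0\le t<1$, $L_t(\cdot|\bx,\by)$ is a probability density with respect to the uniform law. Checking one coordinate gives
\begin{equation}
\beta(\bx\bw)\beta(\by\bw)=\pi^n(\bx,\by)\,L_{t_0}(\bw|\bx,\by).\label{eq:bayes}
\end{equation}

Fix $s\in(0,\infty]$ and $R>\Gamma_{1+s}$, and take $\mu=\beta(\,\cdot\,|\cT(m))$. By Chebyshev's inequality, $\mu\le(1+o(1))\beta$. Also $\max\mu=e^{-nh(m)+o(n)}$. Apply Lemma~\ref{lem:sample} to the functions $\bw\mapsto\mu(\bx\bw)\mu(\by\bw)$. By \eqref{eq:bayes}, their means are at most $(1+o(1))\pi^n(\bx,\by)$. Since $\pi^n(\bX,\bY)=\pi^n(\bU,\bV)$, we obtain
\begin{equation}
\frac{P(\bX,\bY)}{\pi^n(\bX,\bY)}\le1+o(1)+Z,\qquad Z:=\frac{e^{-n(R+2h(m))+o(n)}}{\pi^n(\bU,\bV)}.\label{eq:ratio}
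\end{equation}

Write $\|Z\|_s=(\E Z^s)^{1/s}$, with the essential supremum for $s=\infty$. We claim that
\begin{equation}
\frac1n\log\Big\|\frac1{\pi^n(\bU,\bV)}\Big\|_s\le\Gamma_{1+s}+2h(m)+o(1).\label{eq:moment}
\end{equation}
For $s<\infty$, group the pairs in $\cT(m)^2$ by their joint type $Q$. There are polynomially many types, each with both means equal to $m+o(1)$. Type $Q$ has probability at most $e^{n(H(Q)-2h(m))+o(n)}=e^{-nI(Q)+o(n)}$, and $\log(1/\pi^n)=n\E_Q\log(1/\pi)$ on it. So \eqref{eq:moment} follows from \eqref{eq:F}, \eqref{eq:lim}, and compactness. For $s=\infty$, it holds because two strings in $\cT(m)$ differ in at most $2an+o(n)$ places.

Hence $\|Z\|_s\to0$. The $\|\cdot\|_s$-norm of the left side of \eqref{eq:ratio} is therefore at most $1+o(1)$, by Minkowski's inequality if $s\ge1$ and by subadditivity of $z\mapsto z^s$ if $s<1$. The logarithm of this norm is $D_{1+s}(P\|\pi^n)$. Thus $T_{1+s}\le\Gamma_{1+s}$. For $\alpha\in(0,1]$ we have $T_\alpha\le T_{1+s}$, and letting $s\downarrow0$ gives $T_\alpha\le C$. This proves Statement 1.

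\subsection{Upper Bound for $\alpha\in[-\infty,0)$}

For every $R>C$, we construct codes with $P\ge(1-o(1))\pi^n$ at every point. This suffices, because $|D_\alpha(P\|\pi^n)|\le D_\infty(\pi^n\|P)$ for all $\alpha<0$.

Take $n=1$ in \eqref{eq:bayes}, with $W$ uniform. Computing $I(W;XY)$ as $H(XY)-H(XY|W)$ and as $H(W)-H(W|XY)$ shows that
\begin{equation}
C=\bar\epsilon\,\phi(t_0).\label{eq:C}
\end{equation}
So for each $r\in[0,\epsilon)$ there is a unique $t(r)\in(0,t_0)$ with $\bar r\phi(t(r))=C$, and it is continuous in $r$. Condition 1 enters only through the following lemma, proved in Appendix~\ref{app:cond}.

\begin{lem}\label{lem:cond}
Under Condition 1, $\Delta(r):=h(m)-h(\bar r\,t(r))-J(\epsilon-r)>0$ for all $r\in[0,\epsilon)$.
\end{lem}

Use the code \eqref{eq:code} with $\mu=(1-\frac1n)\beta+\frac1n\nu$, where $\nu$ is the average of the uniform laws on the $n+1$ type classes. A string $\bz$ with coordinate average $u$ has $\nu(\bz)\ge e^{-nh(u)}/(n+1)$.

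Choose $\delta\in(0,\epsilon)$ such that $R':=(\bar\epsilon+\delta)\phi(t_0)<R$. For a pair $(\bx,\by)$ at Hamming distance $nr$, let $t=t_0$ if $r>\epsilon-\delta$, and $t=t(r)$ otherwise. In both cases $\bar r\phi(t)\le R'$. Define
\[
f_{\bx\by}(\bw):=L_t(\bw|\bx,\by)\,\mathbf 1\{\bx\bw\in\cT(\bar rt),\ \by\bw\in\cT(\bar rt)\}.
\]
When $\bw$ has density $L_t$, the coordinate averages of $\bx\bw$ and $\by\bw$ have mean $\bar rt$ and variance at most $1/n$. Hence $\E f_{\bx\by}(\bW)\ge1-2n^{-1/3}$. On the support of $f_{\bx\by}$, the sum of $x_iw_i$ over the $n\bar r$ agreeing coordinates is $\frac12\sum_i(x_i+y_i)w_i=n\bar rt+o(n)$. As $t\le t_0<1$, it follows that
\[
f_{\bx\by}\le e^{n\bar r\phi(t)+o(n)}\le e^{nR'+o(n)}.
\]
Lemma~\ref{lem:sample} now gives codewords with $\frac1N\sum_jf_{\bx\by}(\bw_j)\ge1-o(1)$ for all pairs $(\bx,\by)$.

By \eqref{eq:code}, it remains to show that, for large $n$ and all $\bx,\by,\bw$,
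\begin{equation}
\mu(\bx\bw)\mu(\by\bw)\ge(1-1/n)^2\,\pi^n(\bx,\by)f_{\bx\by}(\bw).\label{eq:point}
\end{equation}
If $r>\epsilon-\delta$, this follows from \eqref{eq:bayes} and $\mu\ge(1-\frac1n)\beta$. If $r\le\epsilon-\delta$, we use $\mu\ge\nu/n$. On the support of $f_{\bx\by}$,
\[
\mu(\bx\bw)\mu(\by\bw)\ge e^{-2nh(\bar rt)-o(n)},\qquad f_{\bx\by}(\bw)\le e^{nC+o(n)},
\]
while
\[
\pi^n(\bx,\by)=e^{-n(C+2h(m)-2J(\epsilon-r))}.
\]
So the left side of \eqref{eq:point} is at least $e^{2n\Delta(r)-o(n)}$ times the right side. By Lemma~\ref{lem:cond} and continuity, $\Delta$ has a positive minimum on $[0,\epsilon-\delta]$. This proves \eqref{eq:point}, and with it Statement 2. \hfill$\blacksquare$

\appendices

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

A law of two bits with means $u,v$ has the form $Q(x,y)=(1+ux+vy+cxy)/4$, where $c=\E_QXY$. Its mutual information $I(c)$ is strictly convex in $c$. For $\tau\ge0$, let $G(\tau)$ be the minimum of $I(c)+\tau c$, and let $c_\tau$ be the minimizer. Then $G(0)=0$, and $G$ is concave with supergradient $c_\tau$ at $\tau$. So $G(K)=\int_0^Kc_\tau\,d\tau$. Since $\log(1/\pi)=\log(4\cosh J)-Jxy$, we have
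\begin{equation}
F_s(u,v)=\log(4\cosh J)-\frac1s\int_0^{sJ}c_\tau\,d\tau-h(u)-h(v).\label{eq:int}
\end{equation}

If $|u|,|v|<1$, then
\[
I'(c)=\frac14\log\frac{(1+c)^2-(u+v)^2}{(1-c)^2-(u-v)^2}
\]
takes every real value, so $I'(c_\tau)=-\tau$. With $q_\tau(c):=(1+c)^2-e^{-4\tau}(1-c)^2$, this reads
\begin{equation}
q_\tau(c_\tau)=(u+v)^2-e^{-4\tau}(u-v)^2.\label{eq:quad}
\end{equation}
If $|u|=1$ or $|v|=1$, then $c_\tau=uv$, and \eqref{eq:quad} holds as well.

Put $\sigma=(u^2+v^2)/2$. The right side of \eqref{eq:quad} is at most $(u+v)^2+(u-v)^2=4\sigma$, with equality if $u=v$. On $[-1,1]$, the function $q_\tau$ is convex and strictly increasing, and its range contains $[0,4]$. Hence $\gamma_\tau(\sigma):=q_\tau^{-1}(4\sigma)$ is concave on $[0,1]$, and $c_\tau\le\gamma_\tau(\sigma)$. Also $h(u)+h(v)\le2h(\sqrt\sigma)$. Therefore \eqref{eq:int} gives
\begin{equation}
F_s(u,v)\ge\chi(\sigma):=\log(4\cosh J)-\frac1s\int_0^{sJ}\gamma_\tau(\sigma)\,d\tau-2h(\sqrt\sigma),\label{eq:chi}
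\end{equation}
with equality if $u=v$. The function $\chi$ is convex, because both subtracted terms are concave. So $\chi(\sigma)\ge\chi(\rho)+\lambda(\sigma-\rho)$ with $\lambda:=\chi'(\rho)$, and $\chi(\rho)=F_s(m,m)$.

It remains to check that $\lambda\ge0$. At $c=\gamma_\tau(\rho)$ we have $(1+c)^2\ge q_\tau(c)=4m^2$. Thus $q_\tau'(c)\ge2(1+c)\ge4m$, that is, $\gamma_\tau'(\rho)\le1/m$. Consequently,
\[
\lambda\ge-\frac Jm+\frac{\artanh m}{m}=\frac{\artanh m-\artanh(m^2)}{m}\ge0 .
\]

\section{Proof of Lemma \ref{lem:sample}}\label{app:sample}

By scaling, we may assume $\max f=1$ for each nonzero $f$. Draw $\bW_1,\dots,\bW_N$ independently and uniformly. For $z=\pm1/n$, we have $e^{zf}\le1+(z+z^2)f$, and hence $\E e^{zf}\le e^{(z+z^2)\E f}$. By Markov's inequality, the event
\[
z\sum_j\big(f(\bW_j)-\E f\big)>z^2N\,\E f+n^2
\]
has probability at most $e^{-n^2}$. Since $2\cdot4^ne^{-n^2}<1$, some realization avoids this event for every $f$ and both signs. Dividing by $N/n$ gives the claim.

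\section{Proof of Lemma \ref{lem:cond}}\label{app:cond}

Take $t\in[t(0),t_0]$ as the variable. Write $\theta=\artanh t$, $\ell=-\frac12\log(1-t^2)$, and $\phi=\phi(t)=t\theta-\ell$. Then $\bar r=C/\phi$ and $u:=\bar rt=Ct/\phi$ have derivatives $-C\theta/\phi^2$ and $-C\ell/\phi^2$. Since $\Delta=\phi(u)-\phi(m)-J(\bar r-\bar\epsilon)$,
\[
\frac{d\Delta}{dt}=-\frac{C\ell}{\phi^2}\,g,\qquad g:=\artanh u-\frac{J\theta}{\ell}.
\]
At $t=t_0$ we have $r=\epsilon$, $u=m$, $\theta=2\artanh m$, and $\ell=2J$. So $\Delta$ and $g$ both vanish there. It therefore suffices to show that $g'<0$ for $t<t_0$, since then $g>0$ and $\Delta>0$ in that range.

We have $\phi>Ct$ because $u\le t<1$, and
\[
g'=-\frac{C\ell}{\phi^2-C^2t^2}+\frac{J\phi}{(1-t^2)\ell^2}.
\]
Thus $g'$ has the sign of
\begin{equation}
J\phi\,(\phi^2-C^2t^2)-C(1-t^2)\ell^3.\label{eq:sign}
\end{equation}
By the series \eqref{eq:phi} and by \eqref{eq:C}, we have $\phi<\phi(t_0)t^2/t_0^2=C\bar\epsilon t^2/\rho$ for $t<t_0$. Replacing $\phi$ by this bound strictly increases \eqref{eq:sign}, and turns it into
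\[
\frac{JC^3\bar\epsilon\,t^4}{\rho}\Big(\frac{\bar\epsilon^2t^2}{\rho^2}-1\Big)-C(1-t^2)\ell^3=\frac{C(1-t^2)}{8}\,\omega(\epsilon,t^2).
\]
Here we used $d=8JC^2\bar\epsilon/\rho$, which follows from $\log2-H(b)=\phi(t_0)=C/\bar\epsilon$. Since $t^2\le t_0^2=\rho/\bar\epsilon^2$, the right side is nonpositive by Condition 1. Hence $g'<0$.

\end{document}
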